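\documentclass{article}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\dd}{\mathinner{.\,.}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ted}{\mathsf{ted}}
\newcommand{\ed}{\mathsf{ed}}
\newcommand{\lcp}{\mathsf{lcp}}
\newcommand{\occ}{\mathsf{occ}}
\newcommand{\val}{\mathit{val}}
\newcommand{\MS}{\mathit{MS}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Open}{\mathit{Open}}
\newcommand{\Close}{\mathit{Close}}
\newcommand{\Match}{\mathit{Match}}
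\newcommand{\Eq}{\mathit{Eq}}
\newcommand{\Same}{\mathit{Same}}
\newcommand{\nxt}{\mathit{next}}
\newcommand{\emb}{\mathit{emb}}
\newcommand{\rk}{\mathit{rk}}
\newcommand{\Sig}{\mathit{Sig}}
\newcommand{\Reach}{\mathit{Reach}}
\newcommand{\Near}{\mathit{Near}}

\begin{document}
\title{Efficient Dictionary Look-up under Tree Edit Distance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Searching a collection of trees for those that resemble a given one is a basic task in the management of hierarchical data.
In the $k$-look-up problem, we are to preprocess $r$ ordered labeled trees of total size $n$ so that, given a tree of size $m$, we can find the $\occ$ stored trees within tree edit distance $k$ of it.
For strings and constant $k$, Cole et al.~[STOC 2004] achieved near-linear space and polylogarithmic search time.
For trees, earlier methods either enumerate about $m^k$ modifications of each tree or use filters that may let the whole dictionary through.

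We close this gap for every constant $k$.
Our first index takes $\Oh(n+r\log^{2k+1}r)$ space, counts the answers exactly in $\Oh(m+\log^{2k+1}r)$ worst-case time, and lists them in $\Oh(\occ)$ additional time.
It yields a near-linear-time tree similarity join and an index for all subtrees of a given tree.
Our second index takes $\Oh(n+r\log^{k+\eps}r)$ space and $\Oh(m+\log^{k+\eps}r+\occ)$ expected query time, for any constant $\eps>0$; it reports each answer with probability at least $3/4$ and reports nothing else.
These bounds are within a factor of $\log^\eps r$ of those of Cole et al.\ for strings.
Both indexes build on the way in which Charalampopoulos et al.\ avoid multiple counting when computing sequence mappability.
\end{abstract}

\section{Introduction}
\paragraph{The $k$-look-up problem.}
XML documents, parse trees of sentences and programs, and RNA secondary structures are all stored as ordered labeled trees.
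The standard measure of their dissimilarity is the \emph{tree edit distance} $\ted$, the least number of node insertions, deletions, and relabelings that turn one tree into the other~\cite{Tai}.
Comparing two trees is well understood when the distance is small.
For constant $k$, one can test whether it is at most $k$ in linear time~\cite{Touzet}, and recent work makes the dependence on $k$ additive and supports updates~\cite{Das,KS,HKNS}.
In applications, however, a tree is usually compared with a large collection, and one would like to avoid scanning it.

Formally, in the \emph{$k$-look-up problem} we are given a dictionary of $r$ ordered labeled forests of total size~$n$.
A query is a forest $Y$ of size $m$, and its \emph{answers} are the dictionary forests $X$ with $\ted(X,Y)\le k$.
We are to list the answers or to return their number $\occ$.
Throughout, $k\ge1$ is a constant.

For strings, this question goes back to Minsky and Papert~\cite{MP}.
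The $k$-errata trees of Cole, Gottlieb, and Lewenstein~\cite{CGL} solve it under the string edit distance $\ed$ with $\Oh(n+r\log^k r)$ space and $\Oh(m+\log^k r\log\log n+\occ)$ query time; see~\cite{KR,BBM} for recent trade-offs in the case of mismatches.
A forest can be written as a string of parentheses, and then $\ed\le2\,\ted$ (see, e.g.,~\cite{AFT}).
Still, one distance does not determine the other.

\begin{example}\label{ex}
Let $Y=\texttt{r(a(b),c)}$ and $k=1$. Below, $\ed$ refers to the strings of parentheses defined in Section~\ref{sec:prelim}.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{r|c|c|c|c}
$X$ & \texttt{r(b,c)} & \texttt{r(a(b,c))} & \texttt{r(a(b),d)} & \texttt{r(d(b),d)}\\\hline
$\ed(X,Y)$ & 2 & 2 & 1 & 2\\\hline
$\ted(X,Y)$ & 1 & 2 & 1 & 2
\end{tabular}
\end{center}
The answers are the first and the third tree.
A string index needs threshold $2$ to find the first one, and then it returns all four.
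By varying the two new labels of the last tree, we get arbitrarily many false candidates.
\end{example}

Error-tolerant retrieval of trees was already studied, for a restricted distance, by Oflazer~\cite{Oflazer}.
Practical solutions use a filter to select candidates and then verify them; see~\cite{MB} for a recent study.
As in Example~\ref{ex}, the number of candidates is not bounded in terms of the number of answers.
The folklore alternative is to delete or mask every set of at most $k$ nodes, both in the dictionary and in the query (cf.~\cite{MF} for strings).
This is satisfactory only for $k=1$; see Table~\ref{tab}.
To the best of our knowledge, it has been open for every $k\ge2$ whether near-linear space and $\Oh(m\log^{\Oh(1)}n)$ query time can be achieved together, even for deciding if an answer exists.

\begin{table}[htbp]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|c|c}
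\textbf{Solution} & \textbf{Space} & \textbf{Query time}\\\hline
Scanning the dictionary, using~\cite{Touzet} & $\Oh(n)$ & $\Oh(n)$\\
Enumerating modifications (folklore) & $\Oh(rm^k)$ & $\Oh(m^k)$\\
Cole et al.~\cite{CGL} as a filter & $\Oh(n+r\log^{2k}r)$ & $\Omega(r)$ in the worst case\\\hline
Theorem~\ref{thm:exact} & $\Oh(n+r\log^{2k+1}r)$ & $\Oh(m+\log^{2k+1}r)$\\
Theorem~\ref{thm:fast} (one-sided error) & $\Oh(n+r\log^{k+\eps}r)$ & $\Oh(m+\log^{k+\eps}r)$ expected
\end{tabular}
\caption{Deciding whether a query has an answer, for constant $k$ and forests of size $\Theta(m)$.}\label{tab}
\end{table}

\paragraph{Similarity joins and subtree search.}
In the \emph{tree similarity join}, we are to list all pairs of dictionary forests at distance at most $k$.
This problem has been studied extensively since the work of Guha et al.~\cite{Guha}; see~\cite{Tang,Hutter,KZ}.
These algorithms also filter and verify, and they may examine $\Theta(r^2)$ pairs even if the output is empty.
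In \emph{subtree search} (see, e.g.,~\cite{KA}), the dictionary consists of all subtrees of one tree, so its total size may be quadratic in the size of the input.

\paragraph{Our contributions.}
We obtain the following results for every constant $k$.
\begin{enumerate}
\item In Section~\ref{sec:compare}, we consider forests that are a constant number of \emph{string} edits away from a common forest. We reduce the condition $\ted\le k$ between them to equality of keys and disjointness of constant-size sets, with a unique witness for each close pair.
\item In Section~\ref{sec:exact}, we give an index of size $\Oh(n+r\log^{2k+1}r)$ that counts the answers in $\Oh(m+\log^{2k+1}r)$ time and lists them in constant time each. It solves the similarity join in $\Oh(n+r\log^{2k+2}r+\mathsf{output})$ expected time. A version of size $\Oh(n\log^{\Oh(k)}n)$ handles subtree search.
\item In Section~\ref{sec:fast}, we lower the exponent to $k+\eps$ for reporting with one-sided error. Thus a tree edit costs essentially one logarithmic factor, as a string edit does, although it affects two distant parentheses.
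\end{enumerate}

Our starting point is the algorithm of Charalampopoulos et al.~\cite{Map} for sequence mappability under the Hamming distance, which refines errata trees.
There, strings are modified at the light edges of a trie so that similar strings meet in a leaf.
Among the many meetings of a pair, exactly one is declared \emph{compatible}.
As compatibility amounts to disjointness of small sets, it can be counted by inclusion-exclusion without inspecting any pairs.
We show that compatibility of this form is expressive enough to verify the tree edit distance as well, so false candidates are never generated.

Edit operations in errata-like structures appear in~\cite{CGL,TACA}.
We also use the composition of logical types along a balanced decomposition, in the spirit of Courcelle and Vanicat~\cite{CV}, and shortcut pointers in the style of Kazana and Segoufin~\cite{KSeg}.
Section~\ref{sec:fast} relies on coordinate sampling~\cite{IM} and on the random walk of Chakraborty, Goldenberg, and Kouck\'y~\cite{CGK}; Zhang and Zhang~\cite{ZZ} combined these two tools into a filter for string joins.

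\section{Preliminaries}\label{sec:prelim}
We work in the word RAM, labels are integers bounded by $n^{\Oh(1)}$, and $r\ge4$. Hidden constants depend on $k$ and $\eps$.
For constants $a\ge 1$, $c\ge0$, and $\eps>0$, by checking separately $m\ge\log^{2a}r$ and $m<\log^{2a}r$, we get
\begin{equation}\label{eq:absorb}
\log^a r\cdot(\log m+\log\log r)^c=\Oh(m+\log^{a+\eps}r).
\end{equation}

The Hamming distance is denoted by $d_H$.
An alignment of a string $X$ with a string $Y$ that has $d$ edits cuts the positions of $X$ into at most $2d+1$ \emph{blocks}.
A block is either a single edited position or a maximal run $I$ of matches not interrupted by an edit.
A run has a \emph{shift} $\delta_I$, with $|\delta_I|\le d$, such that $X[i]=Y[i+\delta_I]$ for $i\in I$.

\paragraph{Forests.}
We identify a forest with a balanced string.
A node with label $a$ is written as the letter $\texttt{(}_a$, followed by the subtrees of its children, followed by the unlabeled letter $\texttt{)}$.
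The two positions of a node are \emph{partners}.
The size of a forest is the length of this string, and input forests are non-empty.
For a set $E$ of nodes of $X$, the forest $X-E$ is obtained by erasing their positions.

A \emph{mapping} between $X$ and $Y$ is a pair $(E_X,E_Y)$ of node sets such that $X-E_X$ and $Y-E_Y$ differ only in labels.
Its \emph{cost} is $|E_X|+|E_Y|+d_H(X-E_X,Y-E_Y)$, and $\ted(X,Y)$ is the minimum cost of a mapping~\cite{Tai}.
A mapping of cost $k$ induces a string alignment with at most $2k$ edits.

\paragraph{Longest common prefixes and hashing.}
After linear-time preprocessing of the dictionary, the length $\lcp$ of the longest common prefix of any two of its fragments can be found in $\Oh(1)$ time~\cite{Farach,BF}.
After $\Oh(m)$-time preprocessing of a query, the same holds for a fragment of the query and a fragment of the dictionary~\cite{CGL}.
This extends to concatenations of $\Oh(1)$ fragments and letters.
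For a constant $d$, $\Oh(1)$ such queries find an alignment with at most $d$ edits if one exists~\cite{LV}.
Static tables use perfect hashing~\cite{FKS}, with linear space, linear expected construction time, and constant worst-case access time.

\paragraph{Types.}
Formulas of monadic second-order logic (MSO) quantify over elements and sets of elements of a finite relational structure.
The \emph{$\rho$-type} of a structure is the set of MSO sentences of quantifier rank at most $\rho$ that it satisfies.

\begin{fact}[see~\cite{Makowsky}]\label{fct:types}
For a fixed $\rho$ and a fixed finite signature, there are finitely many $\rho$-types.
The $\rho$-type of a disjoint union is determined by the $\rho$-types of its two parts.
If the relations of a structure are replaced by ones defined by fixed quantifier-free formulas, then the new $\rho$-type is determined by the old one.
Both dependencies are computable.
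\end{fact}

\paragraph{Clusters.}
We use the following balanced decomposition.

\begin{fact}[Frederickson~\cite{Fred}]\label{fct:clusters}
Given a tree with $N$ nodes and maximum degree $3$, one can build in $\Oh(N)$ time a binary hierarchy of \emph{clusters} of depth $\Oh(\log N)$.
Its root is the whole tree, its leaves are the single nodes, and each non-leaf cluster is the disjoint union of its two children.
Every cluster is connected, and at most three edges leave it.
\end{fact}

We apply it to the first-child/next-sibling representation of a forest and view a cluster as the set of positions of its nodes.
A subtree of this binary representation occupies an interval of positions, and a cluster is such a subtree with at most three subtrees removed.
Hence, a cluster consists of at most four intervals and is closed under taking partners.

\section{Comparing Forests That Are Close to a Common Forest}\label{sec:compare}
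An \emph{entry} consists of a \emph{key} and a set of \emph{tokens}, and it occupies $\Oh(1)$ words.
Following~\cite{Map}, we call two entries \emph{compatible} if their keys are equal and their token sets are disjoint.
In this section, we express conditions on pairs of forests through compatibility.

Fix a constant $\kappa\ge2k$.
For forests $X$ and $Y$, let $\langle X,Y\rangle$ be the structure with universe $\{1,\ldots,\max(|X|,|Y|)+\kappa+1\}$ and the following relations:
\begin{itemize}
\item the order $<$;
\item the sets $\Open_X$ and $\Close_X$ of opening and closing positions of $X$, its partner relation $\Match_X$, and the same three relations for $Y$;
\item for $|d|\le\kappa$, the set $\Eq_d$ of those $i$ for which $X[i]$ and $Y[i+d]$ exist and are equal.
\end{itemize}

\begin{observation}\label{obs:mso}
The statement that $(E_X,E_Y)$ is a mapping of cost at most $k$ is expressible in MSO over $\langle X,Y\rangle$, and so is $\ted(X,Y)\le k$.
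\end{observation}
\begin{proof}
Represent $E_X$ and $E_Y$ by sets $P_X$ and $P_Y$ of at most $2k$ positions, closed under taking partners.
Positions $i\notin P_X$ of $X$ and $j\notin P_Y$ of $Y$ correspond to each other if $i-|P_X\cap[1\dd i]|=j-|P_Y\cap[1\dd j]|$.
This is expressible because both cardinalities are bounded, and it implies $|j-i|\le2k$.
We require that the correspondence is a bijection between the remaining positions that preserves being an opening position.
The relabelings are counted, up to $k+1$, using $\Eq_{j-i}$.
\end{proof}

Let $T$ be a forest, called the \emph{host}, and let $R=T[s+1\dd s+|R|]$ be a balanced fragment.
An \emph{item over $R$} consists of a forest $X$, an alignment of $X$ with $R$ that has at most $\kappa$ edits, a \emph{tag} from a fixed finite set, and a tuple $\bar x$ of at most $\kappa$ \emph{indices} from $[1\dd|X|+\kappa+1]$, whose length is determined by the tag.
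The alignment need not respect partners.
A \emph{test} is a fixed family of MSO formulas, one for each pair of tags.
A \emph{left} item with forest $X$ and indices $\bar x$ and a \emph{right} item with forest $Y$ and indices $\bar y$ \emph{pass} the test if the formula for their tags holds for $\bar x,\bar y$ in $\langle X,Y\rangle$.

\paragraph{Moving the test to the host.}
We append $\kappa+1$ single-node trees to $T$, so that $s+i$ is a position of $T$ for every element $i$ of $\langle X,Y\rangle$.
Let $\mathbf T$ be the structure on the positions of $T$ with the order, the relations $\Open_T$ and $\Match_T$, and the sets $\Same_d=\{p:T[p]=T[p+d]\}$ for $|d|\le3\kappa$.
We describe an item by three objects, all computable in $\Oh(1)$ time.
\begin{itemize}
\item Its \emph{pebbles} are the positions $s+i$, where $i$ ranges over the starts of its blocks, the number $|X|+1$, and its indices. By repeating pebbles, we make their number a fixed $t=\Oh(\kappa)$.
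\item Its \emph{private letters} are the letters at the edited positions of $X$, listed in order.
\item Its \emph{shape} consists of the tag, the kinds of the consecutive blocks, and the shifts of the runs. For each edited position $i$, it also records whether $i$ is opening and for which $|d|\le2\kappa$ we have $X[i]=T[s+i+d]$.
\end{itemize}
There are $\Oh(1)$ shapes. Each of the $t$ left and $t$ right pebbles is treated as a separate unary relation.

\begin{lemma}\label{lem:host}
There is a constant $\rho\ge1$ such that the outcome of the test is determined by the two shapes, the equalities among the private letters of the two items, and the $\rho$-type of $\mathbf T$ with all $2t$ pebbles.
\end{lemma}
\begin{proof}
Fix the shapes and the equalities; there are $\Oh(1)$ choices.
It suffices to define $\langle X,Y\rangle$ in the pebbled structure $\mathbf T$ by MSO formulas, with $i$ represented by $s+i$.
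Substituting these formulas into the test then yields one sentence for each choice, and $\rho$ is their maximum rank.

The universe and the blocks are delimited by pebbles.
Whether a position $i$ of $X$ is opening is recorded in the shape if $i$ is edited, and it is given by $\Open_T(s+i+\delta_I)$ if $i$ lies in a run $I$.
For $\Eq_d(i)$, consider position $i$ of $X$ and position $i+d$ of $Y$.
If both are edited, we use the equalities among private letters.
If exactly one is edited, the other letter is a letter of $T$ at distance at most $2\kappa$ from it, and we use the shape.
If they lie in runs with shifts $\delta$ and $\delta'$, we use $\Same_{d+\delta'-\delta}(s+i+\delta)$.

It remains to define $\Match_X$; the relations of $Y$ are symmetric.
Let $H_Z(i)$ be the number of opening minus the number of closing positions in $Z[1\dd i]$, and let
\[e(i)=H_X(i)-\bigl(H_T(s+i)-H_T(s)\bigr)\qquad\text{for }0\le i\le|X|.\]
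The prefix $X[1\dd i]$ is within $\kappa$ edits of a prefix $R[1\dd i']$ with $|i-i'|\le\kappa$, so $|e(i)|\le2\kappa+\kappa=3\kappa$.
Moreover, $e(0)=0$, and $e(i)-e(i-1)$ is determined by $\Open_X(i)$ and $\Open_T(s+i)$.
Thus, a formula can guess the $6\kappa+1$ level sets of $e$ and verify them.

Call a pair $i<j$ \emph{tame} if at most $18\kappa+1$ positions of $T[s+i+1\dd s+j]$ have their partners outside this fragment.
For a tame pair, a formula can count such opening and such closing positions.
The difference of the two counts is $H_T(s+j)-H_T(s+i)$, and adding $e(j)-e(i)$ gives $H_X(j)-H_X(i)$.

The partner of an opening position $i$ of $X$ is the least $j>i$ with $H_X(j)-H_X(i)=-1$.
This pair is tame.
Indeed, $H_T(s+z)-H_T(s+i)\ge-6\kappa-1$ for all $z\in[i\dd j]$, so the fragment has at most $6\kappa+1$ unmatched closing positions.
As $H_T(s+j)-H_T(s+i)\le6\kappa-1$, it has at most $12\kappa$ unmatched opening positions.
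Hence, the partner can be defined as the least $j\in[i+1\dd|X|]$ such that $(i,j)$ is tame and $H_X(j)-H_X(i)=-1$.
\end{proof}

\paragraph{Separating the pebbles.}
Build the clusters of $T$.
The \emph{type} of a cluster is the $\rho$-type of the substructure of $\mathbf T$ that it induces, with the pebbles that lie in it and with four more unary relations for its maximal intervals.
No two partners lie in different children of a cluster, and the order between positions of different children depends only on their intervals.
By Fact~\ref{fct:types}, the type of a cluster is thus obtained in $\Oh(1)$ time from the types of its children and the arrangement of their intervals.
In $\Oh(|T|)$ time, we precompute the types of all clusters in the absence of pebbles.

A \emph{cut} is a family of at most $2t$ pairwise disjoint clusters, called its \emph{members}, that are labeled with types as follows.
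Each member has a left label or a right label, and only a leaf cluster may have both.
Every proper ancestor of a member must contain a member with a left label and a member with a right label, possibly the same one.

A cut \emph{fits} a left item if the members with left labels cover its pebbles, each of them contains at least one of these pebbles, and each left label is the type of its cluster in the presence of the left pebbles only.
The definition for right items is symmetric.

\begin{lemma}\label{lem:cut}
\begin{enumerate}[label={\rm(\alph*)}]
\item For every left item and right item, exactly one cut fits both.
\item The type of $\mathbf T$ with the pebbles of both items can be computed from this cut alone in $\Oh(\log|T|)$ time.
\item All cuts that fit a given item can be listed in $\Oh(\log^{2t+1}|T|)$ time.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Call a cluster \emph{mixed} if it contains pebbles of both items, and \emph{pure} if it contains pebbles of exactly one.
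The root is mixed.
Let $\Phi$ consist of the mixed leaves and the pure children of mixed clusters.
These clusters are disjoint and cover all pebbles, and all their proper ancestors are mixed.
With the appropriate labels, $\Phi$ is therefore a cut that fits both items.

Conversely, consider any cut that fits both.
By disjointness, a member has a left label if and only if it contains a left pebble, and likewise for right labels.
So each member is pure or a mixed leaf, and all its proper ancestors are mixed.
Thus, all members belong to $\Phi$.
They cover all pebbles, so they exhaust $\Phi$, and their labels are forced.

(b) The type of a pure member is its label.
A mixed leaf has one opening and one closing position, and its two labels tell which pebbles lie on each.
Clusters disjoint from all members have no pebbles.
It remains to compute bottom-up the types of the $\Oh(\log|T|)$ ancestors of the members.

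(c) Each member of a fitting cut is the root or a child of a cluster that contains a pebble of the item.
There are $\Oh(\log|T|)$ such clusters, and we compute their types with these pebbles bottom-up.
This leaves $\Oh(\log^{2t}|T|)$ labeled families, each of which is checked in $\Oh(\log|T|)$ time.
\end{proof}

\begin{lemma}\label{lem:entries}
Fix a test.
After $\Oh(|T|)$-time preprocessing of $T$, any left or right item over a balanced fragment $R$ can be turned into a list of entries in $\Oh(\log^{\Oh(\kappa)}|T|)$ time so that the following holds.
For a left item and a right item over the same $R$, the number of compatible pairs of their entries is $1$ if the items pass the test and $0$ otherwise.
\end{lemma}
\begin{proof}
A key consists of a left shape, a right shape, a cut, an equivalence relation $\pi$ on the slots for private letters in the two shapes, and one letter for each class of $\pi$ that has slots on both sides.
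We allow only keys whose shapes, relation $\pi$, and cut imply passing the test according to Lemmas~\ref{lem:host} and~\ref{lem:cut}(b).

An item creates one entry for each allowed key that agrees with it.
This means that the shape on its side is its own, the cut fits it, $\pi$ restricted to its slots describes the equalities among its private letters, and the letters in the key are its letters in the respective slots.
The tokens of the entry are its private letters in the classes that have no slot on the other side.
The running time follows from Lemma~\ref{lem:cut}.

Suppose that two entries are compatible.
Their key contains the true shapes and the unique cut that fits both items.
Within each class of $\pi$, all letters are equal.
Two classes that have slots on a common side carry different letters by agreement with the item on that side.
A class with only left slots and a class with only right slots carry different letters because the token sets are disjoint.
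Hence, $\pi$ is the true equality relation, so the key is unique, and the items pass because it is allowed.
Conversely, if the items pass, this key is allowed and yields two compatible entries.
\end{proof}

\paragraph{Finding compatible entries.}
The counting part of the next lemma is the inclusion-exclusion argument of~\cite{Map}. The listing part uses shortcut pointers (cf.~\cite{KSeg}).

\begin{lemma}\label{lem:table}
A multiset of entries can be preprocessed in linear expected time and linear space so that, given an entry, the stored entries compatible with it can be counted in $\Oh(1)$ time and listed in $\Oh(1)$ additional time each.
\end{lemma}
\begin{proof}
We handle each key separately.
Let $A_1,A_2,\ldots$ be the stored token sets, let $A$ be the token set of the query, and let $p=\Oh(1)$ bound the size of any token set.
We tabulate the non-zero values $\mathit{Count}(Z)=|\{j:Z\subseteq A_j\}|$.
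The number of sets disjoint from $A$ is then $\sum_{Z\subseteq A}(-1)^{|Z|}\mathit{Count}(Z)$.

For listing, it suffices to evaluate $\nxt(j,A)=\min\{j'\ge j:A_{j'}\cap A=\emptyset\}$, which may be $\infty$, in $\Oh(1)$ time.
For each $j$, we store a tree of size $\Oh(1)$ whose nodes are sets $Z$, with $\emptyset$ at the root.
The node $Z$ stores $j'=\nxt(j,Z)$ and, if $j'<\infty$ and $|Z|<p$, it has a child $Z\cup\{a\}$ for each $a\in A_{j'}$.
A query descends while maintaining $Z\subseteq A$, so that $j'\le\nxt(j,A)$.
If $j'=\infty$ or $A_{j'}\cap A=\emptyset$, it returns $j'$.
Otherwise, it adds to $Z$ an element of $A_{j'}\cap A$, which is necessarily new; this happens at most $p$ times.
The trees are built for decreasing $j$, as $\nxt(j,Z)$ is either $j$ or $\nxt(j+1,Z)$.
\end{proof}

\section{Exact Counting in $\Oh(m+\log^{2k+1}r)$ Time}\label{sec:exact}
Let $K=2k$, and let $\#$ and $\$$ be two new letters.
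A \emph{modified string} $\alpha$ consists of a forest $X$, its \emph{origin}, and a list of at most $K$ modifications applied from left to right to $X\#$.
The resulting string, which need not be balanced, is denoted by $\val(\alpha)$.

\paragraph{Overview of the index.}
We build a trie of modified strings as in~\cite{Map}, allowing insertions and deletions in addition to substitutions.
A deletion may send a string to an arbitrary child, so we use weights to keep the number of light edges small.
All strings in one leaf have origins close to a common forest.
This lets us apply Section~\ref{sec:compare} with a test that checks the tree edit distance and selects one meeting of each pair.

\paragraph{Processing an internal node.}
A node of the trie is a string $W$ with a non-empty set $\MS(W)$ of modified strings.
For $\alpha\in\MS(W)$ with origin $X$, the value $\val(\alpha)$ is $W$ followed by an untouched suffix of $X\#$.
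The root holds the $r$ unmodified strings, and $W$ is a leaf if it ends with $\#$.

At an internal node, the \emph{next letter} of $\alpha$ is $\val(\alpha)[|W|+1]$.
A string with $j$ modifications has \emph{weight} $17^{-j}$.
The \emph{heavy letter} $h$ of $W$ is a weighted median of the next letters in $\MS(W)$, so any other letter accounts for at most half of the weight.
A string with fewer than $K$ modifications and next letter $a\ne h$ gives rise to up to four new strings:
\begin{itemize}
\item \textsf{del} erases $a$, provided that $a\ne\#$;
\item \textsf{ins} inserts $h$ before $a$, provided that $h\ne\#$;
\item \textsf{sub} replaces $a$ by $h$, provided that $a\ne\#$ and $h\ne\#$;
\item \textsf{wild} replaces $a$ by $\$$, provided that $a\ne\#$.
\end{itemize}
A modification is recorded as its kind and its position $|W|+1$.
The same rule is applied again at $W$ to every string created by \textsf{del}, but not to the others.
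Finally, each old or new string $\alpha$ is passed to the child $Wc$ with $c=\val(\alpha)[|W|+1]$.
The edge to $Wh$ is \emph{heavy} and the other edges are \emph{light}.

For any forest $Y$, let $\M(Y)$ be the set of modified strings obtained by sending $Y\#$ down the finished trie under the same rules, without changing the trie or its heavy letters.
A string stops if the child that it needs does not exist.
For a dictionary forest, these are exactly its modified strings in the trie.

\begin{lemma}\label{lem:size}
Every root-to-leaf path has $\Oh(\log r)$ light edges, and $|\M(Y)|=\Oh(\log^K r)$ for every forest~$Y$.
\end{lemma}
\begin{proof}
Let $w$ be the weight of $\MS(W)$, and let $w'$ be the weight of its strings whose next letter is not heavy.
For each $j\ge1$, such a string gives rise at $W$ to at most four strings with $j$ more modifications.
The new strings thus weigh at most $4w'\sum_{j\ge1}17^{-j}=w'/4$.
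Consequently, the heavy child has weight at most $w-w'+w'/4\le w$, and any other child has weight at most $w/2+w/4$.
The root has weight $r$ and every node has weight at least $17^{-K}$, which gives the first claim.

A string can receive its next modification only where its path takes a light edge or stops.
This leaves $\Oh(\log r)$ options for each of at most $K$ modifications.
\end{proof}

\paragraph{Scripts.}
A \emph{script} is a word of length at most $K$ over the operations $\mathsf S$, $\mathsf D$, and $\mathsf I$.
It is run with one pointer in $X\#$ and one in $Y\#$.
Before each operation and after the last one, both pointers advance for as long as they see equal letters.
An operation thus sees a letter $a$ of $X\#$ and a different letter $b$ of $Y\#$.
The operation $\mathsf S$ skips both, $\mathsf D$ skips $a$, and $\mathsf I$ skips $b$; none may skip $\#$.
The script is \emph{valid} if all its operations can be executed and both strings are consumed in the end.
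Removing a common first letter does not change the edit distance, so a valid script exists whenever $\ed(X,Y)\le K$.

Each operation can be \emph{realized} by modifications in the ways listed below. The last column is used only in the proof of Lemma~\ref{lem:script}.
\begin{center}
\begin{tabular}{c|c|c}
\textbf{Operation} & \textbf{Realization} & \textbf{Condition}\\\hline
$\mathsf S$ & \textsf{sub} in $X$ & $b=h$\\
 & \textsf{sub} in $Y$ & $a=h$\\
 & \textsf{wild} in both & $a\ne h$ and $b\ne h$\\\hline
$\mathsf D$ & \textsf{del} in $X$ & $a\ne h$\\
 & \textsf{ins} in $Y$ & $a=h$\\\hline
$\mathsf I$ & \textsf{del} in $Y$ & $b\ne h$\\
 & \textsf{ins} in $X$ & $b=h$
\end{tabular}
\end{center}
The position of these modifications is one plus the number of pairs of letters matched so far plus the number of earlier operations not realized by \textsf{del}.
A pair $(\alpha,\beta)$ \emph{follows} a valid script if some choice of realizations produces exactly the recorded modifications of $\alpha$ and of $\beta$.

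\paragraph{Processing a leaf.}
In each leaf $C$, we choose the origin $R$ of one string of $\MS(C)$, and we use $R$ as its own host.
Any modified string $\alpha$ with value $C$ defines an item over $R$, for $\kappa=2K$.
Its forest is the origin $X$ of $\alpha$, and its alignment is the composition of the alignments of $X\#$ with $C$ and of $C$ with $R\#$, without the final $\#$.
Its tag and indices are the kinds and the positions of the modifications.
We use the following test:
\begin{equation}\label{eq:test}
\ted(X,Y)\le k\text{, and }(\alpha,\beta)\text{ follows the lexicographically first valid script for }X\text{ and }Y.
\end{equation}
It is expressible in MSO.
For the first part, this is Observation~\ref{obs:mso}.
For the second, there are $\Oh(1)$ scripts and choices of realizations.
For each script, the successive positions of the pointers, and hence validity, are definable from the sets $\Eq_d$ and the two lengths.
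The position of a modification differs from the pointer in $X\#$ by a constant that depends only on the script and the realizations.

Every $\alpha\in\MS(C)$ is treated as a left item.
We store the resulting entries, each with a pointer to its origin, in the structure of Lemma~\ref{lem:table} for $C$.
Given a query $Y$, we treat each $\beta\in\M(Y)$ whose value is a leaf as a right item at that leaf.
We then count or list the stored entries compatible with each of its entries.

\paragraph{Correctness.}
The next lemma extends the uniqueness argument of~\cite{Map} from mismatches to scripts.

\begin{lemma}\label{lem:script}
Let $X$ be a dictionary forest and let $Y$ be any forest.
For every valid script, exactly one pair $(\alpha,\beta)\in\M(X)\times\M(Y)$ with $\val(\alpha)=\val(\beta)$ follows it.
\end{lemma}
\begin{proof}
We go through the operations in order.
The invariant is that the realizations so far are forced and that they bring both strings to a common node $W$, where both may still be modified, with their untouched suffixes starting at the two pointers.
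Matching letters preserves the invariant; the required nodes exist because the string with origin $X$ is stored in the trie.

Consider an operation that sees $a\ne b$, and let $h$ be the heavy letter of $W$.
The condition in the table is necessary for each realization.
For \textsf{del} and \textsf{wild}, it is part of the rules.
The modifications \textsf{sub} and \textsf{ins} write $h$ at position $|W|+1$ of one string.
All later modifications have larger positions, so the values can be equal only if the next letter of the other string is $h$.

As $a\ne b$, exactly one condition holds for each operation.
The corresponding realization is permitted: each string being modified has a non-heavy next letter and fewer than $K$ modifications, and the letters erased, replaced, or copied are skipped by the operation, so they are not $\#$.
Afterwards, both strings are at $W$ (for \textsf{del}), at $W\$$ (for \textsf{wild}), or at $Wh$, and the invariant holds.
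After the last operation, the untouched suffixes are equal, and so are the values.
\end{proof}

If $\ted(X,Y)\le k$, then a valid script exists.
By Lemma~\ref{lem:script}, exactly one pair of items with origins $X$ and $Y$, over all leaves, passes~\eqref{eq:test}.
If $\ted(X,Y)>k$, no pair does.
By Lemma~\ref{lem:entries}, the compatible pairs of entries found by a query are therefore in bijection with its answers.

\paragraph{Implementation and complexity.}
Each value consists of $\Oh(1)$ fragments and letters, so two values are compared in $\Oh(1)$ time.
During construction, $\MS(W)$ is kept in a balanced search tree ordered by values and augmented with sums of weights.
The $\lcp$ of its first and last elements lets us skip all nodes with only one next letter, where nothing is created.
At any other node, we find the weighted median and remove the strings with non-heavy next letters from both ends.
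We insert these strings and the new ones into the search trees of the children, with the heavy child inheriting the tree of $W$.
This costs $\Oh(\log r)$ time per string and light edge on its path, that is, $\Oh(r\log^{K+2}r)$ in total by Lemma~\ref{lem:size}.

For each maximal path of heavy edges, we keep one modified string from its leaf.
A table maps a heavy path, a depth, and a letter to the heavy path entered by the corresponding light edge.
This takes $\Oh(r\log^K r)$ space.
One $\lcp$ query tells where a string leaves a heavy path and what the heavy letter is there.
Hence, each string of $\M(Y)$ is traced in $\Oh(\log r)$ time, and $\M(Y)$ is generated in $\Oh(m+\log^{K+1}r)$ time.

Preprocessing all hosts takes $\Oh(n)$ time.
Every host used for a forest $X$ has size $\Oh(|X|)$.
Thus, all entries of $X$ take $\Oh(\log^K r\cdot\log^{\Oh(k)}|X|)$ time and space, which is $\Oh(|X|+\log^{K+1}r)$ by~\eqref{eq:absorb}.
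The same applies to a query.

\begin{theorem}\label{thm:exact}
For every constant $k$, a dictionary of $r$ forests of total size $n$ can be preprocessed in $\Oh(n+r\log^{2k+2}r)$ expected time into an index of size $\Oh(n+r\log^{2k+1}r)$.
Given a forest of size $m$, the index counts the dictionary forests within tree edit distance $k$ in $\Oh(m+\log^{2k+1}r)$ time and lists them in $\Oh(\occ)$ additional time.
The results are always correct, and the query times hold in the worst case.
\end{theorem}

Querying with every dictionary forest gives the following.

\begin{corollary}
For every constant $k$, the tree similarity join can be computed in $\Oh(n+r\log^{2k+2}r+\mathsf{output})$ expected time.
\end{corollary}

\begin{corollary}\label{cor:subtrees}
For every constant $k$, a tree $T$ of size $n$ can be preprocessed in $\Oh(n\log^{\Oh(k)}n)$ space and expected time so that its subtrees within distance $k$ of a query are counted in $\Oh(m+\log^{\Oh(k)}n)$ time and listed in $\Oh(\occ)$ additional time.
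Within the preprocessing time, one can also find for every subtree of $T$ the number of other subtrees within distance $k$.
\end{corollary}
\begin{proof}
The subtree of each node is a balanced fragment of $T$.
We use $T$ for all $\lcp$ queries and as the host at every leaf.
Linear-time preprocessing is then needed only once, and all other work takes $\Oh(\log^{\Oh(k)}n)$ time per subtree.
A query that is itself a fragment of $T$ needs no $\Oh(m)$-time preprocessing.
\end{proof}

\begin{remark}
We used only that the relation $\ted\le k$ implies $\ed\le K$ and is expressible in MSO over $\langle X,Y\rangle$.
The results of this section hold, with $K$ in place of $2k$, for every relation with these two properties.
For instance, one may ask for distance exactly $k$, or allow only leaves to be inserted and deleted.
\end{remark}

\section{Reporting in $\Oh(m+\log^{k+\eps}r+\occ)$ Time}\label{sec:fast}
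In Section~\ref{sec:exact}, the two parentheses of an edited node are guessed independently, each among $\Oh(\log r)$ places.
We now give every forest a fixed set of $\Oh(\log r)$ \emph{marks}, nearly the same for similar forests.
The nodes of a forest enclose only $\Oh(\log r)$ distinct intervals of marks, so both parentheses can be located with one guess.
The difficulty is a node of $Y$ that is absent from $X$.
We show that either $Y$ can afford to guess this node and delete it, or $X$ can guess its interval.

We build a separate structure for each query size $m$, from the dictionary forests whose sizes are within $2k$ of $m$, if there are any.
Each forest takes part in $\Oh(1)$ structures.
In this section, every forest is followed by infinitely many letters $\#$.

\paragraph{The random walk.}
We recall the embedding of~\cite{CGK}.
Let $S=100(m+2k+1)$.
Draw functions $g_1,\ldots,g_S$ independently from a family that maps letters to uniform, pairwise independent bits, with $\Oh(1)$ space and evaluation time per function.
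For a forest $X$ and a \emph{step} $t\in[1\dd S]$, define
\[i^X_1=1,\qquad \emb(X)[t]=X[i^X_t],\qquad i^X_{t+1}=i^X_t+g_t(X[i^X_t]).\]
Let $\Delta(X,Y)$ be the set of steps at which $\emb(X)$ and $\emb(Y)$ differ; we call them \emph{mismatches}.

Let $\omega=\lceil\log(100S)\rceil$.
We call $X$ \emph{regular} if $i^X_{S+1}>|X|$ and no position is read in more than $\omega$ steps.
The increments of $i^X_t$ are independent fair bits.
By Chebyshev's inequality and a union bound, a forest of size at most $m+2k$ is regular with probability at least $0.98$.

Given an alignment of $X$ with $Y$, if $i^X_t$ lies in a run $I$, we define the \emph{offset} $d_t=i^Y_t-i^X_t-\delta_I$.
Within $I$, the offset changes only at mismatches, and there is no mismatch once it is zero.
The following lemma is a qualitative form of the result of~\cite{CGK}; we include a proof for our alphabet.

\begin{lemma}\label{lem:walk}
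\begin{enumerate}[label={\rm(\alph*)}]
\item We have $|i^X_t-i^Y_t|\le|\Delta(X,Y)|$ for all $t$. If $X$ and $Y$ are regular, then $\ed(X,Y)\le|\Delta(X,Y)|$.
\item There is a constant $B\ge k$, depending only on $k$, such that $\ed(X,Y)\le2k$ implies $\Pr[|\Delta(X,Y)|>B]\le2^{-k}/100$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Outside mismatches, both pointers stay or both advance over equal letters.
A mismatch changes their difference by at most one and contributes at most one edit.
For regular forests, we get an alignment of $X$ and $Y$, each followed by some letters $\#$.
Erasing these letters does not increase its cost.

(b) Fix an alignment with at most $2k$ edits, and thus at most $4k+1$ blocks.
The number of steps spent at a single edited position is geometrically distributed.
In a run, each mismatch changes the offset by $-1$, $0$, or $1$ with probabilities $1/4$, $1/2$, and $1/4$, independently of the past.
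This random walk is recurrent.
Hence, for every $z$ there is $f(z)$ such that a block, if entered with an offset of absolute value at most $z$ in the case of a run, has more than $f(z)$ mismatches with probability at most $2^{-k}/(100(4k+1))$.
On entering a run, the absolute offset is at most $2k$ plus the number of earlier mismatches.
Induction over the blocks and a union bound give $B$.
\end{proof}

\paragraph{Marks and signatures.}
Sample every step independently with probability $1/(20B)$.
Dictionary forests whose embeddings agree on all sampled steps form a \emph{bucket}, and the embedding of one of them is chosen as the \emph{center} $Z$ of the bucket.
A query joins the bucket with which it agrees on the sampled steps.
The \emph{marks} of a forest $X$ are the steps $t$ with $\emb(X)[t]\ne Z[t]$, numbered $1,2,\ldots$ in increasing order.
Let $L=\lceil20B\ln(100r)\rceil+B$.
We discard forests that are not regular or have more than $L$ marks.
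A query that is discarded or has no bucket reports nothing.

Let $\rk_X(p)$ be the number of marks $t$ with $i^X_t<p$.
The \emph{signature} of a node with positions $p<q$ is $(\rk_X(p),\rk_X(q))$; it is \emph{empty} if its two numbers are equal.
Let $\Sig(X)$ consist of the signatures of all nodes and all pairs $(j,j)$ with $0\le j\le L$.
A node is \emph{exposed} if its signature is non-empty and is shared by fewer than $k$ of its proper descendants.

\begin{observation}\label{obs:laminar}
We have $|\Sig(X)|=\Oh(L)$, and $X$ has $\Oh(L)$ exposed nodes.
\end{observation}
\begin{proof}
The non-empty signatures correspond to a laminar family of intervals of marks, so there are at most $2L$ of them.
Nodes with a common non-empty signature form a path, and at most $k$ of them are exposed.
\end{proof}

\paragraph{Generating variants.}
Let $\Gamma$ be a sufficiently large constant, fixed in the proof of Lemma~\ref{lem:found}.
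For a dictionary or query forest $X$, we consider every set $D$ of at most $k$ exposed nodes such that $X'=X-D$ satisfies $|\Delta(X,X')|\le B$.

A \emph{move} leads from a position $z$ to $z-1$, to $z+1$, or, for some $0<|d|\le\Gamma$, to $\min\{i\ge z:X'[i]\ne X'[i+d]\}$, whenever the target is well defined.
Let $\Reach(z)$ be the set of $\Oh(1)$ positions reachable from $z$ in at most $\Gamma$ moves.
For an integer $j$, let
\[\Near(j)=\{\text{marks }t:\ i^X_t\in\Reach(i^X_{t'})\text{ for a mark }t'\text{ whose number is within }\Gamma\omega\text{ of }j\}.\]
As $X$ is regular, $|\Near(j)|=\Oh(\omega^2)$.

We choose $k-|D|$ pairs from $\Sig(X)$ in all possible ways, with repetitions allowed.
Let $J$ be the set of numbers occurring in the chosen pairs.
We consider every set
\[Q\subseteq\Delta(X,X')\cup\bigcup_{j\in J}\Near(j)\]
of at most $B$ steps such that $\emb(X')[t]\ne Z[t]$ for all $t\in Q$.
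Each pair $(D,Q)$ obtained in this way is a \emph{variant} of $X$, kept once.
Its \emph{value} is $\emb(X')$ with the letter at each step $t\in Q$ replaced by $Z[t]$.
Its \emph{tokens} are the pairs $(t,\emb(X')[t])$ for $t\in Q$.
The center thus takes over the role of the heavy letters.
By Observation~\ref{obs:laminar}, there are $L^k\omega^{\Oh(1)}$ variants.

\paragraph{Processing a group.}
Within a bucket, the variants of dictionary forests are grouped by the Karp--Rabin fingerprints~\cite{KarpRabin} of their values.
For each group, we choose the forest $R$ of one of its variants, again as its own host.
A value is within Hamming distance $2B$ of the embedding of its forest.
Unless fingerprints collide, Lemma~\ref{lem:walk}(a) thus gives $\ed(X,R)\le4B$ for each variant $(D,Q)$ of a forest $X$ in the group.
We compute such an alignment, and we drop the variant if there is none.
This gives a left item over $R$, for $\kappa=4B$, with forest $X$, tag $|D|$, and the opening positions of $D$ as indices.
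The variants of a query look up their groups and become right items in the same way.

If $\ted(X,Y)\le k$, let the \emph{first mapping} $(E_X,E_Y)$ be the mapping of cost at most $k$ for which the pair of characteristic vectors of erased positions is lexicographically smallest.
For variants $(D_X,Q_X)$ and $(D_Y,Q_Y)$, we use the test
\begin{equation}\label{eq:test2}
\ted(X,Y)\le k\text{, and the first mapping satisfies }D_X\subseteq E_X\text{ and }D_Y\subseteq E_Y.
\end{equation}
It is expressible in MSO by Observation~\ref{obs:mso}.
To every entry produced by Lemma~\ref{lem:entries}, we add the tokens of its variant, which are distinct from all letters.
Using Lemma~\ref{lem:table} in each group, a query lists the compatible stored entries and reports their forests, removing repetitions.

\paragraph{Correctness.}
By Lemma~\ref{lem:entries}, only answers are reported, even if fingerprints collide.
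We first bound the number of repetitions.

\begin{lemma}\label{lem:once}
Let $(D_X,Q_X)$ and $(D_Y,Q_Y)$ be variants of $X$ and $Y$ in one bucket, and let $X'=X-D_X$ and $Y'=Y-D_Y$.
They have equal values and disjoint token sets if and only if
\begin{equation}\label{eq:Q}
Q_X=\{t\in\Delta(X',Y'):\emb(X')[t]\ne Z[t]\}\quad\text{and}\quad Q_Y=\{t\in\Delta(X',Y'):\emb(Y')[t]\ne Z[t]\}.
\end{equation}
Hence, in the absence of collisions, each answer is listed at most $2^k$ times.
\end{lemma}
\begin{proof}
Under~\eqref{eq:Q}, both values agree with $Z$ at all mismatches and are unchanged elsewhere, and tokens with a common step have different letters.

Conversely, assume equal values and disjoint token sets.
If some $t\in Q_X$ were not a mismatch, equality of values would force $t\in Q_Y$, giving a common token.
If a mismatch $t$ with $\emb(X')[t]\ne Z[t]$ were not in $Q_X$, the first value at $t$ would differ from both $\emb(Y')[t]$ and $Z[t]$, and thus from the second value.
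The argument for $Q_Y$ is symmetric.

Finally, at most $2^k$ pairs $(D_X,D_Y)$ pass~\eqref{eq:test2}.
Each determines $Q_X$ and $Q_Y$, and so it yields at most one compatible pair of entries.
\end{proof}

\begin{lemma}\label{lem:found}
If $\ted(X,Y)\le k$ for a dictionary forest $X$ and a fixed query $Y$, then $X$ is reported with probability at least $3/4$.
\end{lemma}
\begin{proof}
Let $(E_X,E_Y)$ be the first mapping. We assume the following events.
\begin{itemize}
\item Both $X$ and $Y$ are regular. This fails with probability at most $0.04$.
\item For all $D_X\subseteq E_X$ and $D_Y\subseteq E_Y$, each of the pairs $(X,X-D_X)$, $(Y,Y-D_Y)$, and $(X-D_X,Y-D_Y)$ has at most $B$ mismatches. By Lemma~\ref{lem:walk}(b), this fails with probability at most $0.03$.
\item The query joins the bucket of $X$. Given $|\Delta(X,Y)|\le B$, this fails with probability at most $0.05$.
\item No forest in that bucket has more than $L-B$ mismatches with $X$. This fails with probability at most $r\exp(-(L-B)/(20B))\le0.01$.
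\item No fingerprints collide. This fails with probability at most $0.01$ for a suitable modulus.
\end{itemize}
Together, they hold with probability above $3/4$, and then neither forest is discarded.

Let $D_X$ and $D_Y$ be the sets of exposed nodes in $E_X$ and $E_Y$.
Let $X'=X-D_X$ and $Y'=Y-D_Y$, and define $Q_X$ and $Q_Y$ by~\eqref{eq:Q}; each has at most $B$ elements.
By Lemmas~\ref{lem:entries} and~\ref{lem:once}, it suffices to show that $(D_X,Q_X)$ and $(D_Y,Q_Y)$ are generated as variants.
We do so for $X$, as the case of $Y$ is symmetric.
The hidden constants below depend on $k$ and $B$, but not on $\Gamma$.

Call a node \emph{active} if it is in $E_X\setminus D_X$, is in $E_Y\setminus D_Y$, or is a node of $X$ relabeled by the mapping.
There are at most $k-|D_X|$ active nodes.
The positions of an active node are taken in its own forest, $X$ or $Y$.

\begin{claim}\label{clm:sig}
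For each active node with positions $p<q$, there is $(j,j')\in\Sig(X)$ with $|\rk_X(p)-j|=\Oh(\omega)$ and $|\rk_X(q)-j'|=\Oh(\omega)$.
\end{claim}
\begin{proof}[Proof of Claim]
The sets of marks of $X$ and $Y$ differ in at most $B$ steps, their pointers differ by at most $B$, and every position is read at most $\omega$ times. Therefore,
\begin{equation}\label{eq:ranks}
|\rk_X(z)-\rk_Y(z')|=\Oh(\omega)\quad\text{whenever}\quad|z-z'|=\Oh(1).
\end{equation}
For a node of $X$, we take its own signature.
Now consider $v\in E_Y\setminus D_Y$, which is not exposed.
If its signature is empty, then $j=j'=\rk_X(p)$ works by~\eqref{eq:ranks}.
Otherwise, at least $k$ proper descendants of $v$ share its signature, and at most $k-1$ of them are in $E_Y$.
One of them thus corresponds, under the mapping, to a node $u$ of $X$, and their positions differ by at most $2k$.
By~\eqref{eq:ranks}, the signature of $u$ works.
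\end{proof}

Choose these pairs, add arbitrary ones to have $k-|D_X|$ of them, and let $J$ be the set of their numbers.
Take $t\in Q_X\setminus\Delta(X,X')$.
Then $\emb(X)[t]=\emb(X')[t]\ne Z[t]$, so $t$ is a mark.
We have to show that $t\in\Near(j)$ for some $j\in J$.

The mapping induces an alignment of $X'$ with $Y'$ that has at most $2k$ edits, each within distance $\Oh(1)$ of a position of an active node.
Write $i_u$ for $i^{X'}_u$, and let $\gamma=B+2k$.
By Lemma~\ref{lem:walk}(a), we have $|i_u-i^X_u|\le B$, and the offsets $d_u$ for this alignment satisfy $|d_u|\le\gamma$.
Let $I=[a\dd b]$ be the block containing $i_t$, where $b$ may be infinite.
If $I$ is a run, then it directly follows an edit: otherwise, the offset would be zero from the first step, and $t$ would not be a mismatch.
Thus $a$, and also $b$ if it is finite, is within $\Oh(1)$ of a position of an active node.

\emph{Case 1: $i_t\le a+\gamma$ or $i_t\ge b-\gamma$.}
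Then $i^X_t$ is within $\Oh(1)$ of a position $p$ of an active node.
By regularity, the number of the mark $t$ is within $\Oh(\omega)$ of $\rk_X(p)$ and hence, by Claim~\ref{clm:sig}, of some $j\in J$.
So $t\in\Near(j)$, with $t'=t$.

\emph{Case 2: $a+\gamma<i_t<b-\gamma$.}
Let $t'\le t$ be the first mark with $i_{t'}\ge a+\gamma$.
The marks before $t'$ are exactly the marks $u$ with $i_u<a+\gamma$.
So the number of $t'$ is within $\Oh(\omega)$ of $\rk_X(a)$ and hence of some $j\in J$.

Consider a step $u\in[t'\dd t]$.
We have $d_u\ne0$, since $t$ is a mismatch in the same run.
Moreover, $i_u+d_u\in I$, so the letter read in $Y'$ is $Y'[i_u+d_u+\delta_I]=X'[i_u+d_u]$.
The offset stays the same until the first mismatch at or after $u$.
That mismatch is therefore read at position $\min\{z\ge i_u:X'[z]\ne X'[z+d_u]\}$, which is one move away from $i_u$.
At most one more move gives the position read in the following step.
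As there are at most $B$ mismatches, $i_t$ is reachable from $i_{t'}$ in at most $2B$ moves.
Thus $i^X_t$ is reachable from $i^X_{t'}$ in at most $4B$ moves, and $t\in\Near(j)$.

Both cases hold once $\Gamma$ exceeds $4B$, $\gamma$, and the constants hidden in the terms $\Oh(\omega)$.
\end{proof}

\paragraph{Implementation and complexity.}
For each forest, we spend $\Oh(m)$ expected time to compute its walk, the first step that reads each position, its bucket (using a trie of the sampled subsequences), its marks, ranks, signatures and exposed nodes, and the fingerprint of its embedding.
In the same time, we prepare $\lcp$ queries within the forest, after renaming its letters by hashing.

For a given $D$, the set $\Delta(X,X')$ is found in $\Oh(1)$ time as follows.
Suppose that the two walks are at positions $i$ and $i'$, and let $\lambda$ be the $\lcp$ of the suffixes starting there.
The next mismatch is the first step, from the current one on, in which the walk on $X$ reads position $i+\lambda$; if there is no such step, we are done.
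We look up this step, execute it in both walks, and repeat, giving up after $B+1$ mismatches.
This also yields the letters of $\emb(X')$ at these steps.

Each move is one $\lcp$ query.
A value differs from $\emb(X)$ in $\Oh(1)$ steps, so its fingerprint takes $\Oh(1)$ time, and so does the alignment with $R$.
Repeated variants are removed by sorting.
With Lemma~\ref{lem:entries}, a forest is processed in $\Oh(m+\log^k r\cdot(\log m+\log\log r)^{\Oh(1)})$ expected time, which is $\Oh(m+\log^{k+\eps}r)$ by~\eqref{eq:absorb}.

By Lemma~\ref{lem:once}, a query lists $\Oh(\occ)$ entries unless fingerprints collide, and it never lists more than $n^{\Oh(1)}$.
For a sufficiently large prime modulus of size $n^{\Oh(1)}$, collisions thus add $\Oh(1)$ to the expected time.

\begin{theorem}\label{thm:fast}
For all constants $k$ and $\eps>0$, a dictionary of $r$ forests of total size $n$ has a randomized index that takes $\Oh(n+r\log^{k+\eps}r)$ space and expected construction time.
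A query of size $m$, chosen independently of the randomness, takes $\Oh(m+\log^{k+\eps}r+\occ)$ expected time.
It reports only forests within tree edit distance $k$, and it reports each of them with probability at least $3/4$.
\end{theorem}

With $c$ independent copies, at $c$ times the cost, an answer is missed with probability at most $4^{-c}$.

\section{Final Remarks}
We have shown that, for constant $k$, dictionary look-up under tree edit distance admits near-linear space and polylogarithmic search time, with essentially the exponent of errata trees if one-sided error is allowed.
We do not know whether the exponent $k+\eps$ can be reached without error or for exact counting.

Our hidden constants include the number of logical types and grow very quickly with $k$, so the indexes are not meant to compete with filters in practice.
Some restriction on $k$ is needed.
A string can be encoded as a sequence of single-node trees, which preserves the edit distance.
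For strings and $k=\Theta(\log n)$, polynomial preprocessing with strongly sublinear query time would refute the Strong Exponential Time Hypothesis~\cite{Rubinstein,CFS}.
It would be interesting to bring the dependence on $k$ down to $k^{\Oh(k)}$, and to find an index for unordered trees.

\end{document}
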